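\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathcal D}
\newcommand{\NL}{\mathcal N}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\cX}{\mathcal X}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\an}[1]{\langle #1\rangle}
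\newcommand{\no}[1]{\|#1\|}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator*{\esssup}{ess\,sup}

\title[A Dirac--Klein-Gordon system with a moving nucleus]{Global well posedness and scattering for a Dirac--Klein-Gordon system with a moving nucleus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider a nonlinear Dirac equation in the Klein-Gordon field of a nucleus which moves according to Newton's law. Cacciafesta, de Suzzoni, Meng and Sok solved this system for powers $p>3$ and small data in $H^s$, $s>3/2$, up to a time of order $\min(\sqrt M,|v_0|^{-1})$, where $M$ and $v_0$ are the mass and the initial velocity of the nucleus. We prove small data global well posedness and scattering for every $p\ge3$ at the scaling critical regularity, including the cubic equation in $H^1$. The nucleus may be fast and its field may be large: smallness of the charge is replaced by a resolvent condition, and we show that scattering can fail without it.
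\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the global dynamics, for $t\geq 0$ and $x\in\R^3$, of the system
\begin{equation}\label{sys}
\left\{\begin{aligned}
&i\p_tu+\D u+Wu+\NL(u)=0,\qquad \NL(u)=|\an{u,\beta u}|^{\frac{p-1}2}\beta u,\\
&\p_{tt}W+W-\Delta W=\chi(x-q(t)),\\
&u(0)=u_0,\qquad W(0)=w_0,\qquad \p_tW(0)=w_1.
\end{aligned}\right.
\end{equation}
Here $u$ takes values in $\C^4$, $W$ is real, $p\ge3$, and $\D=-i\alpha\cdot\nabla+\beta$ is the Dirac operator of mass one. In terms of the Pauli matrices $\sigma_k$,
\[
\beta=\begin{pmatrix}I_2&0\\0&-I_2\end{pmatrix},\qquad
\alpha_k=\begin{pmatrix}0&\sigma_k\\\sigma_k&0\end{pmatrix}.
\]
The spinor $u$ describes electrons in the field $W$ of a nucleus with charge density $\chi$ and position $q(t)$. The trajectory is either prescribed, or determined by Newton's law
\begin{equation}\label{newton}
M\ddot q=\cF[u,q]:=\int_{\R^3}|u(t,x)|^2\frac{x-q(t)}{|x-q(t)|^3}\,dx,\qquad q(0)=0,\quad\dot q(0)=v_0.
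\end{equation}
The scaling critical Sobolev exponent for $u$ is $s_p=\frac32-\frac1{p-1}$.

The model was introduced by Cacciafesta, de Suzzoni, Meng and Sok \cite{CdSMS}, after the local theory for point nuclei of \cite{CdSN} and the nonrelativistic theory of \cite{CLB}. The results of \cite{CdSMS}, which we quote from the arXiv version, require $p>3$ and the smallness of $u_0$, $w_0$, $w_1$ and $\chi$. For a prescribed \emph{bounded} trajectory with $\no{\ddot q}_{L^1}\le\frac12$, they give global well posedness of \eqref{sys} in $H^s$ for a range of $s\ge s_p$. For the coupled system \eqref{sys}--\eqref{newton} they give well posedness for $s>\frac32$ and up to the time $C\min(\sqrt M,|v_0|^{-1})$. The cubic case and a global bound for $\ddot q$ in $L^1$ are left open there, and the condition $s>\frac32$ is described as unavoidable. We are not aware of a later global result for the coupled system. We obtain one here, for all $p\ge3$ and $s=s_p$.

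Let us recall some related work. For $W=0$, small data in $H^{s_p}$ were treated by Escobedo and Vega \cite{EV} when $p>3$. When $p=3$ their argument would need the $L^2_tL^\infty_x$ Strichartz estimate, which is false (see \cite{KM} for the wave equation). The critical result for the nonlinearity $\an{u,\beta u}\beta u$ is due to Bejenaru and Herr \cite{BH} and, in the massless case, to Bournaveas and Candy \cite{BC}. Static potentials are treated in \cite{CD,DO} for the massless equation and data with angular regularity; see \cite{Cho} for perturbations of the metric. Linear wave and Klein-Gordon equations with moving potentials are studied in \cite{Chen,CJ}, and a Dirac field coupled linearly to a particle in \cite{KKS}.

Throughout the paper $w_0,w_1,\chi$ are real and, for some $\delta\in(0,1)$,
\begin{equation}\label{ass}
w_0\in W^{4+\delta,1},\qquad w_1\in W^{3+\delta,1},\qquad\chi\in W^{2+\delta,1},\qquad\an x^3\chi\in C^\delta.
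\end{equation}
None of these norms has to be small. For $|v|<1$, the field carried by a nucleus in uniform motion is $V_v(x-vt)$, where
\[
V_v=\big(1-\Delta+(v\cdot\nabla)^2\big)^{-1}\chi.
\]

\begin{definition}[Regular velocity]
A velocity $v$ with $|v|<1$ is \emph{regular} if $U=V_v$ satisfies
\begin{equation}\label{res}
\sup_{\lambda\in\C\setminus\R}\big\|\an x^{-3/2}(\D-iv\cdot\nabla+U-\lambda)^{-1}\an x^{-3/2}\big\|_{L^2\to L^2}<\infty.
\end{equation}
\end{definition}

\begin{remark}\label{rk:small}
For each $\nu<1$, all velocities $|v|\le\nu$ are regular if $\no{\an x^3\chi}_{L^\infty}$ is small enough; see Remark \ref{rk:neumann}. In general \eqref{res} is the usual way of excluding bound states and resonances. We refer to \cite{EGG} for the limiting absorption principle with large potentials when $v=0$.
\end{remark}

In the cubic case we replace the $L^2_tL^\infty_x$ norm by a norm which sees, along each causal curve, only the components of the spinor that do not travel with the curve. Set $\Gamma(v)=(1+v\cdot\alpha)^{1/2}$ for $|v|\le1$, and
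\[
\no a_{\cC}=\sup_\gamma\,\esssup_{y\in\R^3}\big\|\Gamma(\dot\gamma(t))\,a(t,\gamma(t)+y)\big\|_{L^2_t},
\]
where $\gamma$ ranges over all Lipschitz curves with $|\dot\gamma|\le1$. On the time interval $[0,T]$, or $[0,\infty)$ if $T=\infty$, our solution space is
\[
X_T=C^0_TH^{s_p}\cap L^{p-1}_TL^\infty\quad\text{if }p>3,\qquad X_T=C^0_TH^1\cap\cC_T\quad\text{if }p=3.
\]
We begin with prescribed trajectories.

\begin{theorem}\label{th1}
Let $p\ge3$ and assume \eqref{ass}. Let $\sup|\dot q|<1$ and $\ddot q\in L^1$, and suppose that $v_\infty=\lim_{t\to\infty}\dot q(t)$ is regular. There is $\eps>0$ such that, if $\no{u_0}_{H^{s_p}}\le\eps$, then \eqref{sys} has a solution with $u\in X_\infty$. For every $T<\infty$ it is unique in $X_T$, and it depends continuously on $u_0$ in $C^0_TH^{s_p}$. Moreover:
\begin{itemize}
\item[(a)] There are $u_+\in H^{s_p}$ and a finite energy solution $W_+$ of the free Klein-Gordon equation such that, as $t\to\infty$,
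\[
\no{u(t)-e^{it\D}u_+}_{H^{s_p}}+\no{W(t)-V_{\dot q(t)}(\cdot-q(t))-W_+(t)}_{H^1}\to0.
\]
\item[(b)] Let $p>3$ and $s_p<s\le2$, with $s<\frac{p-1}2$ if $p<5$. If $\eps$ is small enough depending on $s$, then for $u_0\in H^s$ the spinor $u$ is continuous, bounded and scatters in $H^s$.
\end{itemize}
\end{theorem}

\begin{remark}
The hypotheses of \cite{CdSMS} imply those of Theorem \ref{th1}. Indeed they give \eqref{ass} by Sobolev embedding and interpolation, they force $|\dot q|\le\frac12$ and $v_\infty=0$, and Remark \ref{rk:small} applies.
\end{remark}

The proof rests on a linear estimate in which the weights follow the nucleus. We write
\[
\omega(t,x)=\an{x-q(t)}^{-3/2}.
\]
The norms $\cS$ and $\cS'$ below are defined in \eqref{defS}. The first controls $\no z_{L^\infty L^2}$, $\no{\omega z}_{L^2L^2}$ and a family of bilinear expressions, and the second is dual to it.

\begin{theorem}[Linear estimates]\label{thlin}
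Let $|v|<1$, and let $U$ be a real function with $|U|+|\nabla U|\lesssim\an x^{-3}$ which satisfies \eqref{res}. There is $\delta_0=\delta_0(U,v)>0$ with the following property. Let $|\dot q|\le\nu<1$, and let $W=V+Z$ with $V,Z$ real, $|V|\le K\omega^2$ and $\no Z_{L^1L^\infty}\le K$. Assume that for some $t_0\geq 0$
\[
|\dot q(t)-v|\le\delta_0,\qquad|V(t,x)-U(x-q(t))|\le\delta_0\,\omega^2(t,x)\qquad\text{for }t\ge t_0.
\]
Then the solution of $\p_tz=i(\D+W)z+F$ satisfies
\begin{align}
\no z_\cS+\no{\an{x-q}^{-1}z}_{L^2L^2}+\no{\D^{-1}z}_\cC&\lesssim\no{z(0)}_{L^2}+\no F_{\cS'},\label{lin1}\\
\sup_{0<R\le1}R^{-1/2}\no{\one_{|x-q|<R}\,z}_{L^2_TL^2}&\lesssim\an T^{1/2}\big(\no{z(0)}_{L^2}+\no F_{\cS'}\big),\label{lin2}
\end{align}
with constants depending only on $U,v,\nu,K,t_0$.
\end{theorem}

We come to the coupled system and to our main result.

\begin{theorem}\label{th2}
Let $p\ge3$, assume \eqref{ass}, and let $v_0$ be regular. There is $\eps>0$ such that, for all $M>0$ and
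\[
\no{u_0}_{H^{s_p}}\le\eps\min(1,\sqrt M),
\]
system \eqref{sys}--\eqref{newton} has a global solution with $(u,q)\in X_\infty\times C^2([0,\infty))$. For every $T<\infty$ it is unique in $X_T\times C^2([0,T])$, and it depends continuously on $u_0$ in $C^0_TH^{s_p}\times C^2([0,T])$. It satisfies
\begin{equation}\label{force}
M\no{\ddot q}_{L^1}\le\int_0^\infty\!\!\int_{\R^3}\frac{|u|^2}{|x-q(t)|^2}\,dx\,dt\lesssim\no{u_0}^2_{H^{s_p}},
\end{equation}
the velocity $\dot q(t)$ has a limit $v_\infty$ with $|v_\infty|<1$, and conclusions (a) and (b) of Theorem \ref{th1} hold.
\end{theorem}

\begin{remark}
In \cite{CdSMS} the condition $s>\frac32$ makes the force Lipschitz in $q$. We do not need this. After integration in time the force is log-Lipschitz, which gives uniqueness by Osgood's lemma, as in Yudovich's theorem for the Euler equations.
\end{remark}

The assumption on $v_0$ cannot simply be deleted.

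\begin{proposition}\label{counter}
Let $p\ge3$. There are $\chi,w_0\in C_c^\infty$ such that \eqref{sys}--\eqref{newton}, with $w_1=0$ and $v_0=0$, has solutions $u=e^{i\lambda t}\psi$, $q=0$, with $\lambda\in\R$ and $\psi\ne0$ arbitrarily small in $H^2$. These solutions do not scatter.
\end{proposition}

We make no claim about global existence for general small data when bound states are present.

The paper is organized as follows. Section \ref{sec:lin} proves Theorem \ref{thlin}, following the scheme
\[
\text{explicit kernels and conservation of the current}\ \Rightarrow\ \text{free estimates}\ \Rightarrow\ \text{perturbed estimates}.
\]
The bilinear estimate used there is a physical space counterpart of the null form and null frame estimates of \cite{KM,BH,BC}, and the weight that produces it is in the spirit of Alinhac's ghost weight \cite{Al}. It allows us to estimate the cubic term pointwise, which is useful because $|\an{u,\beta u}|\beta u$ is only locally Lipschitz. Section \ref{sec:nl} contains the analysis of $W$ and the nonlinear arguments. Standard inequalities are collected in the appendix.

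\medskip
{\bf Notation.} Norms such as $L^aL^b=L^a_tL^b_x$ are taken over $[0,\infty)\times\R^3$, and a subscript $T$ restricts time to $[0,T]$. We write $\an{a,b}$ for the Hermitian product, $\an x=(1+|x|^2)^{1/2}$, $H=\sqrt{1-\Delta}$, and
\[
\cI F(t)=\int_0^te^{i(t-t')\D}F(t')\,dt'.
\]
The symbol $\p$ stands for any first order derivative in $(t,x)$. The $P_\lambda$, $\lambda=1,2,4,\dots$, are inhomogeneous Littlewood--Paley projections, and $C^\delta$ is the space of bounded H\"older functions. Source terms always belong to $L^1_{loc}(L^2+L^{6/5})\subset L^1_{loc}H^{-1}$, and equations are understood in Duhamel form.

\section{Linear estimates along a moving nucleus: proof of Theorem \ref{thlin}}\label{sec:lin}

In this section $q$ is any Lipschitz curve with $|\dot q|\le\nu<1$, and $s$ is a time variable.

\subsection{Preliminaries}

For $a,b\in\C^4$ let $j(a)=-\an{a,\alpha a}\in\R^3$ and
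\[
[a,b]=\big(|a|^2|b|^2-j(a)\cdot j(b)\big)^{1/2}.
\]
Since $|j(a)|\le|a|^2$, the expression $[a,b]^2$ is a nonnegative Hermitian form in each variable. Hence $[a,b]$ is a seminorm in each variable, and $[a,b]\le\sqrt2|a||b|$. Note also that $|\Gamma(v)a|^2=|a|^2-v\cdot j(a)$. The next lemma is a form of the classical Fierz identities.

\begin{lemma}\label{alg}
For all $a,b,c,d\in\C^4$,
\[
|\an{\beta a,b}|\le[a,b],\qquad[a,b][c,d]\le[a,c][b,d]+[a,d][b,c].
\]
\end{lemma}

\begin{proof}
Write $a=(a^+,a^-)\in\C^2\times\C^2$ and $a_{R,L}=(a^+\pm a^-)/\sqrt2$. Then
\[
\an{a,\alpha a}=\an{a_R,\sigma a_R}-\an{a_L,\sigma a_L},\qquad\an{\beta a,b}=\an{a_R,b_L}+\an{a_L,b_R}.
\]
Put $a^1=a_R$ and $a^2=(-\overline{a_{L,2}},\overline{a_{L,1}})$, so that $|a|^2=\sum_k|a^k|^2$ and $-j(a)=\sum_k\an{a^k,\sigma a^k}$. For $\xi,\eta\in\C^2$ one has $|\xi|^2|\eta|^2-\an{\xi,\sigma\xi}\cdot\an{\eta,\sigma\eta}=2|\det(\xi,\eta)|^2$. Therefore
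\[
[a,b]^2=2\sum_{k,l}|\det(a^k,b^l)|^2.
\]
The first inequality follows from $|\an{\beta a,b}|\le|\det(a^1,b^2)|+|\det(a^2,b^1)|$. The second follows from the triangle inequality in $\ell^2$ and the identity
\[
\det(\xi_1,\xi_2)\det(\xi_3,\xi_4)=\det(\xi_1,\xi_3)\det(\xi_2,\xi_4)-\det(\xi_1,\xi_4)\det(\xi_2,\xi_3).\qedhere
\]
\end{proof}

We shall use the following properties of $\cC$. One has $\no a_\cC\le\sqrt2\no a_{L^2L^\infty}$. By Fatou's lemma the norm is lower semicontinuous under convergence in $L^2_{loc}$. If $a$ is extended by zero to $t\in\R$, then by Minkowski's inequality the norm does not increase under mollification in $(t,x)$. If $a$ is continuous, one may take $y=0$ in the definition and, by approximation, use only smooth curves with $\sup|\dot\gamma|<1$.

We set $\no a_\cA=\no a_\cC+\no a_{L^\infty H^1}$ and
\begin{equation}\label{defS}
\begin{gathered}
\no z_\cS=\no z_{L^\infty L^2}+\no{\omega z}_{L^2L^2}+\sup_{\no a_\cA\le1}\no{[a,z]}_{L^2L^2},\\
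\no F_{\cS'}=\sup_{\no\phi_\cS\le1}\iint|\an{F,\phi}|\,dx\,dt.
\end{gathered}
\end{equation}
Thus $\no F_{\cS'}\le\no F_{L^1L^2}$ and $\no F_{\cS'}\le\no{\omega^{-1}F}_{L^2L^2}$. Also, for a scalar function $f$,
\begin{equation}\label{atom}
|\an{F,b}|\le f\,[a,b]\ \text{ for all }b\in\C^4\quad\Longrightarrow\quad\no F_{\cS'}\le\no f_{L^2L^2}\no a_\cA.
\end{equation}

The conservation of the current controls the last term of the $\cS$ norm. Let $\eta_\kappa\geq0$ be a standard mollifier on $\R^{1+3}$.

\begin{lemma}\label{flux}
Let $a\in L^2_{loc}$ with $\no a_\cC<\infty$.
\begin{itemize}
\item[(i)] There is a function $0\le\Phi\le\no a_\cC^2$ such that $\Phi_\kappa=\eta_\kappa*\Phi$ satisfies
\[
|b|^2\p_t\Phi_\kappa+j(b)\cdot\nabla\Phi_\kappa\ge\eta_\kappa*[a,b]^2\qquad\text{for all }b\in\C^4,\ \kappa>0.
\]
\item[(ii)] If $z\in C^0L^2$ solves $\p_tz=i\D z+F$ with $F\in L^1L^2$, then for every $t_1\geq0$
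\[
\no{[a,z]}^2_{L^2L^2}\lesssim\no a_\cC^2\,E,\qquad\no z_{L^\infty L^2}^2\lesssim E,\qquad E:=\no{z(t_1)}_{L^2}^2+\iint|\an{F,z}|.
\]
\end{itemize}
\end{lemma}

\begin{proof}
Suppose first that $a$ is smooth on $\R^{1+3}$, and let
\[
\Phi(t,x)=\sup\Big\{\int_{-\infty}^t|\Gamma(\dot\gamma(s))a(s,\gamma(s))|^2ds:\ |\dot\gamma|\le1,\ \gamma(t)=x\Big\}.
\]
This function is lower semicontinuous and lies between $0$ and $\no a_\cC^2$. Prolonging a curve by a segment of velocity $v$, $|v|\le1$, gives
\[
\Phi(t+h,x+hv)-\Phi(t,x)\ge\int_0^h|\Gamma(v)a(t+s,x+sv)|^2ds\qquad(h>0).
\]
Hence $(\p_t+v\cdot\nabla)\Phi\ge|a|^2-v\cdot j(a)$ in the sense of distributions. For general $a$ we mollify $a$ and take a weak-$*$ limit of the corresponding functions $\Phi$; the inequality persists. Convolving with $\eta_\kappa$ and choosing $v=j(b)/|b|^2$ proves (i).

For (ii) we use
\begin{equation}\label{current}
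\p_t|z|^2+\operatorname{div}j(z)=2\re\an{F,z}.
\end{equation}
Integration gives the bound in $L^\infty L^2$. Multiplying by $\Phi_\kappa$ and integrating over $[0,T]\times\R^3$ gives
\[
\int_0^T\!\!\int\big(|z|^2\p_t\Phi_\kappa+j(z)\cdot\nabla\Phi_\kappa\big)\lesssim\no a_\cC^2E.
\]
We apply (i) with $b=z(t,x)$ and conclude by Fatou's lemma as $\kappa\to0$.
\end{proof}

\subsection{Weak dispersive estimates}

For $\ell>0$, $r=|x|$ and $\tau=\sqrt{\ell^2-r^2}$, the convolution kernel of $H^{-1}\sin(\ell H)$ is
\begin{equation}\label{G}
G(\ell,x)=\frac{\delta(\ell-r)}{4\pi\ell}-\frac{J_1(\tau)}{4\pi\tau}\one_{r<\ell},
\end{equation}
and that of $e^{i\ell\D}$ is $(\p_\ell+i\D)G$. We recall that the Bessel functions satisfy $J_0'=-J_1$, $(J_1/\tau)'=-J_2/\tau$ and $|J_k(\tau)|\lesssim\tau^k\an\tau^{-k-1/2}$.

\begin{lemma}\label{LE}
With constants depending only on $\nu$,
\begin{equation}\label{decay}
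\no{\omega(t)e^{i(t-s)\D}\omega(s)}_{L^2\to L^2}\lesssim\an{t-s}^{-5/4}.
\end{equation}
If $m=\an{x-q(t)}^{-1}$, or $m=R^{-1/2}\one_{|x-q(t)|<R}$ with $R\le1$, then
\begin{equation}\label{ret}
\no{m\,\cI(mg)}_{L^2L^2}\lesssim\no g_{L^2L^2}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\mathcal U(t)f=(e^{it\D}f)(\cdot+q(t))$ and $\ell=|t-s|$. Suppose that $R+R'\le\frac{1-\nu}2\ell$. For $|x|\le R$ and $|y|\le R'$ we have $|x+q(t)-y-q(s)|\le\frac{1+\nu}2\ell$. In this region $\tau\sim\ell$, so the kernel of $e^{\pm i\ell\D}$ is $O(\an\ell^{-3/2})$ by \eqref{G}. Taking the Hilbert--Schmidt norm,
\begin{equation}\label{HS}
\no{\one_{|x|\le R}\,\mathcal U(t)\mathcal U(s)^*\one_{|y|\le R'}}_{L^2\to L^2}\lesssim(RR')^{3/2}\an\ell^{-3/2}.
\end{equation}
The left side is always at most $1$. For $R=R'\le1$ its integral in $\ell$ is therefore $O(R)$, and Young's inequality gives \eqref{ret} for the second weight.

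For $R,R'\ge1$, \eqref{HS} holds for all $\ell$, since in the remaining range $\ell\lesssim RR'$. Summing $\min((RR')^{-3/2},\an\ell^{-3/2})$ over dyadic $R,R'$ gives \eqref{decay}. Next, let $B_0=L^2$ and $\no f_{B_1}=\sum_RR^{3/2}\no{\one_{\an x\sim R}f}_{L^2}$, with $R\geq1$ dyadic. By \eqref{HS}, $\mathcal U(t)\mathcal U(s)^*$ maps $B_1$ to $B_1^*$ with norm $O(\ell^{-3/2})$. The space $(B_0,B_1)_{2/3,2}$ has norm equivalent to $\no{\an xf}_{L^2}$ \cite[Theorem 5.6.1]{BL}. So \eqref{ret} for the first weight is the Keel--Tao estimate \eqref{KT}.
\end{proof}

\subsection{Estimates along causal curves}

We shall bound the $\cC$ norm by duality. This requires the kernel of $\D^{-1}e^{i\ell\D}$.

\begin{lemma}\label{kernel}
For $\ell>0$ the convolution kernel of $\D^{-1}e^{i\ell\D}$ is $k_1+k_2+k_3$, where
\begin{gather*}
k_1=i\Big(1-\alpha\cdot\frac x\ell\Big)\frac{\delta(\ell-r)}{4\pi\ell},\qquad
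k_2=-i\Big(1-\alpha\cdot\frac x\ell\Big)\frac{J_1(\tau)}{4\pi\tau}\one_{r<\ell},\\
|k_3|\lesssim\an\tau^{-1/2}(\ell^{-1}+\ell^{-2})\one_{r<\ell}+r^{-2}e^{-r/2}\one_{r>\ell}.
\end{gather*}
\end{lemma}

\begin{proof}
The kernel is $\D P+iG$, where $P=Y-\int_0^\ell G$ is the kernel of $H^{-2}\cos(\ell H)$ and $Y=e^{-r}/(4\pi r)$. For $r>\ell$ we have $P=Y$, and $|\D Y|\lesssim r^{-2}e^{-r/2}$. For $r<\ell$, \eqref{G} and the classical formula $\int_0^\infty J_1(\theta)(\theta^2+r^2)^{-1/2}d\theta=(1-e^{-r})/r$ give
\[
P=-\frac1{4\pi}\int_\tau^\infty\frac{J_1(\theta)}{(\theta^2+r^2)^{1/2}}\,d\theta.
\]
In particular $P$ jumps by $1/(4\pi\ell)$ as $r$ increases through $\ell$. Thus
\[
\nabla P=\frac x\ell\,G+\one_{r<\ell}\,\frac x{4\pi}\int_\tau^\infty\frac{J_1(\theta)}{(\theta^2+r^2)^{3/2}}\,d\theta+\one_{r>\ell}\nabla Y.
\]
The first term, together with $iG$, produces $k_1+k_2$. Integrating by parts with $J_1=-J_0'$, the two integrals are $O(\an\tau^{-1/2}\ell^{-1})$ and $O(\an\tau^{-1/2}\ell^{-3})$ respectively.
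\end{proof}

\begin{proposition}\label{test}
Let $\gamma$ be smooth with $\sup|\dot\gamma|<1$, let $g\in C_c((0,\infty),\C^4)$, and set $h=\Gamma(\dot\gamma)g$ and
\[
\phi(s)=\int_s^\infty\D^{-1}e^{i(s-t)\D}\big(\delta_{\gamma(t)}h(t)\big)\,dt.
\]
Then $\sup_s\no{\phi(s)}_{L^2}+\no\phi_\cS\lesssim\no g_{L^2}$, with an absolute constant.
\end{proposition}

\begin{proof}
Normalize $\no g_{L^2}=1$ and write $\ell=t-s$. We have $\phi=\phi_1+\phi_2+\phi_3$ with
\[
\phi_l(s,y)=\int_s^\infty k_l(\ell,\gamma(t)-y)^*h(t)\,dt.
\]
Fix a smooth function $0\le\zeta\le1$, equal to $1$ for $\ell\le1$ and to $0$ for $\ell\ge2$. The superscripts \emph{near} and \emph{far} indicate that a factor $\zeta(\ell)$, respectively $1-\zeta(\ell)$, is inserted in the integral. For an arbitrary continuous curve $c$ let $\omega_c=\an{y-c(s)}^{-3/2}$.

We need two elementary bounds. The first is
\begin{equation}\label{pol}
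|(1-\alpha\cdot\xi)\Gamma(v)|\lesssim(1-\xi\cdot v)^{1/2}\qquad(|\xi|,|v|\le1).
\end{equation}
For a unit vector $\xi=n$ it follows from
\[
(1-\alpha\cdot n)(1+\alpha\cdot v)(1-\alpha\cdot n)=2(1-n\cdot v)(1-\alpha\cdot n).
\]
For $\xi=\theta n$ with $0\le\theta\le1$, write $1-\alpha\cdot\xi=\theta(1-\alpha\cdot n)+(1-\theta)$ and $1-\xi\cdot v=\theta(1-n\cdot v)+(1-\theta)$. The second bound is
\begin{equation}\label{sphere}
\int_{|x|=r}\an{x-x_0}^{-3}dS(x)\lesssim\min\big(r^2,\an{r-|x_0|}^{-1}\big).
\end{equation}
It holds because a sphere meets a ball of radius $R$ in a set of area $O(R^2)$.

\smallskip
\textbf{Step 1: the light cone.} Since $\sup|\dot\gamma|<1$, the formula $(s,y)=(t-\ell,\gamma(t)-\ell n)$, with $\ell>0$ and $n\in S^2$, defines coordinates off the curve. At fixed $s$ we have $dy=\ell^2(1-n\cdot\dot\gamma(t))\,dt\,dn$, and
\[
\phi_1(s,y)=\frac{-i(1-\alpha\cdot n)h(t)}{4\pi\ell\,(1-n\cdot\dot\gamma(t))}.
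\]
By \eqref{pol},
\begin{equation}\label{measure}
|\phi_1|^2\,dy\lesssim|g(t)|^2\,dt\,dn,\qquad|\phi_1|^2\,dy\,ds\lesssim|g(t)|^2\,dt\,dn\,d\ell.
\end{equation}
Hence $\no{\phi_1(s)}_{L^2}\lesssim1$, and by \eqref{sphere}, $\no{\omega_c\phi_1}_{L^2L^2}^2\lesssim\int_0^\infty\min(1,\ell^{-2})\,d\ell\lesssim1$. Moreover $(\alpha\cdot n)\phi_1=-\phi_1$, so $j(\phi_1)=n|\phi_1|^2$ and $[a,\phi_1]=|\Gamma(n)a|\,|\phi_1|$. For fixed $(t,n)$ the point $(s,y)$ runs along a line of velocity $n$. Integrating first in $\ell$ gives $\no{[a,\phi_1]}_{L^2L^2}\lesssim\no a_\cC$ for continuous $a$, and then for all $a$ by mollification. The same bounds hold for $\phi_1^{near}$ and $\phi_1^{far}$.

\smallskip
\textbf{Step 2: the rest of the near part.} For $\ell\le2$ we have $|k_2|+|k_3|\lesssim(\ell+r)^{-2}e^{-r/2}$. Let $\varrho=|y-\gamma(s)|$. Then $r=|\gamma(t)-y|$ satisfies $|r-\varrho|\le\ell$, so $\psi=\phi_2^{near}+\phi_3^{near}$ obeys
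\begin{equation}\label{near}
|\psi(s,y)|\lesssim e^{-\varrho/2}\int_0^2\frac{|g(s+\ell)|}{(\ell+\varrho)^2}\,d\ell\lesssim\frac{e^{-\varrho/2}}\varrho\,g^*(s),
\end{equation}
where $g^*$ is the Hardy--Littlewood maximal function of $g$. The first bound and Hilbert's inequality give
\[
\no{\psi(s)}_{L^2}^2\lesssim\int_0^\infty\Big(\int_0^\infty\frac{|g(s+\ell)|}{\ell+\varrho}\,d\ell\Big)^2d\varrho\lesssim1.
\]
The second gives $\no{\an\varrho^{3/2}\psi}_{L^2L^2}\lesssim1$ and, with Hardy's inequality, $\no{|a||\psi|}_{L^2L^2}\lesssim\no a_{L^\infty H^1}$. Together with Step 1, this proves the required bounds for $\phi^{near}$.

\smallskip
\textbf{Step 3: a weighted bound for the far part.} We claim that, uniformly in $c$,
\begin{equation}\label{far}
\no{\omega_c\phi^{far}}_{L^2L^2}\lesssim1.
\end{equation}
For $\phi_1^{far}$ this was shown in Step 1. As $\tau^2\ge\ell(\ell-r)$, \eqref{sphere} gives, for $\theta\in\{\frac12,1\}$ and uniformly in $x_0$,
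\begin{equation}\label{shell}
\int_{r<\ell}\an{x-x_0}^{-3}\an\tau^{-\theta}dx\lesssim\ell^{-\theta/2}\int_0^\ell\an{r-|x_0|}^{-1}(\ell-r)^{-\theta/2}dr\lesssim\ell^{-\theta/2}.
\end{equation}
With $\theta=1$ we obtain $\no{\omega_c\phi_3^{far}(s)}_{L^2}\lesssim\int_1^\infty\ell^{-5/4}|g(s+\ell)|\,d\ell$, which is bounded in $L^2_s$.

For $\phi_2$, fix $(s,y)$ and put $\xi=(\gamma(t)-y)/\ell$. The times $t$ with $|\xi|<1$ form a half-line, on which $\p_t(\tau^2)=2\ell(1-\xi\cdot\dot\gamma)>0$. By \eqref{pol} and the Cauchy--Schwarz inequality on this half-line,
\[
|\phi_2^{far}(s,y)|^2\lesssim\int\ell(1-\xi\cdot\dot\gamma)\an\tau^{-5/2}dt\ \int_{\ell\ge1}\ell^{-1}\an\tau^{-1/2}|g(t)|^2dt.
\]
The first factor is at most $\frac12\int_0^\infty(1+\tau^2)^{-5/4}d(\tau^2)=2$. Using \eqref{shell} with $\theta=\frac12$ we find
\[
\no{\omega_c\phi_2^{far}(s)}^2_{L^2}\lesssim\int_1^\infty\ell^{-5/4}|g(s+\ell)|^2d\ell.
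\]
Integration in $s$ proves \eqref{far}.

\smallskip
\textbf{Step 4: conclusion.} The function $\phi^{far}$ vanishes for large $s$ and solves $\p_s\phi^{far}=i\D\phi^{far}+\Sigma$, where $\Sigma$ is given by the same integral with the factor $\zeta'(\ell)$. The contribution of $k_1$ to $\Sigma$ is supported in $\varrho\le4$ and is bounded in $L^2L^2$ by \eqref{measure}. The rest obeys \eqref{near}. Hence $\no{\an\varrho^{3/2}\Sigma}_{L^2L^2}\lesssim1$, and $\Sigma\in L^1L^2$ because it vanishes for large $s$. By \eqref{far} with $c=\gamma$,
\[
\iint|\an{\Sigma,\phi^{far}}|\lesssim1.
\]
Lemma \ref{flux}(ii) with $t_1$ large, and \eqref{far} with $c=q$, give the required bounds for $\phi^{far}$.
\end{proof}

\subsection{The free equation}

\begin{proposition}\label{free}
Estimates \eqref{lin1} and \eqref{lin2} hold for $W=0$, with constants depending only on $\nu$.
\end{proposition}

\begin{proof}
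Let $A=\no{z(0)}_{L^2}+\no F_{\cS'}$. We may assume $F\in L^1L^2$. Indeed, restricting $F$ to the set $\{t+|x|+|F|\le n\}$ does not increase $\no F_{\cS'}$, the corresponding solutions converge in $C^0_TH^{-1}$ as $n\to\infty$, and the norms to be estimated are lower semicontinuous.

Let $m$ be one of the weights in Lemma \ref{LE}. Let $g\in L^2L^2$ have norm one and vanish for $t>T$, and set $\phi(s)=\int_s^\infty e^{i(s-t)\D}(mg)(t)\,dt$. The adjoint of \eqref{ret} gives $\no{m\phi}_{L^2L^2}\lesssim1$, so $\iint|\an{mg,\phi}|\lesssim1$. By Lemma \ref{flux}(ii), $\no\phi_\cS\lesssim1$ for the first weight, since $\omega\le m$. For the second weight we get $\no\phi_\cS\lesssim\an T^{1/2}$, since $\no{\omega\phi}_{L^2L^2}\le T^{1/2}\no\phi_{L^\infty L^2}$. The identity
\[
\iint\an{mz,g}=\an{z(0),\phi(0)}_{L^2}+\iint\an{F,\phi}
\]
now yields \eqref{lin2} and $\no{\an{x-q}^{-1}z}_{L^2L^2}\lesssim A$. Lemma \ref{flux}(ii), applied to $z$, shows that $\no z_\cS$ is finite and that $\no z_\cS^2\lesssim A^2+A\no z_\cS$. So $\no z_\cS\lesssim A$.

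Finally let $\eta$ be an even mollifier in $x$, and let $\gamma,g,\phi$ be as in Proposition \ref{test}. Then
\[
\int\an{\Gamma(\dot\gamma)(\eta*\D^{-1}z)(t,\gamma(t)),g(t)}\,dt=\an{z(0),\eta*\phi(0)}_{L^2}+\iint\an{F,\eta*\phi}.
\]
The function $\eta*\phi$ is an average of the functions associated with translates of $\gamma$. So the right side is $O(A\no g_{L^2})$, and $\no{\eta*\D^{-1}z}_\cC\lesssim A$. It remains to let $\eta$ tend to the Dirac mass.
\end{proof}

\subsection{The perturbed equation}

On a long time window the nucleus is close to uniform motion, for which \eqref{res} applies. The decay \eqref{decay} allows us to add up the windows.

\begin{proof}[Proof of Theorem \ref{thlin}]
Let $A=\no{z(0)}_{L^2}+\no F_{\cS'}$ and $z^0=e^{it\D}z(0)+\cI F$, so that $\no{z^0}_\cS\lesssim A$. The equation $z=z^0+i\cI(Wz)$ has a unique solution in $L^\infty_{loc}L^2$. We work on $[0,T]$, where its $L^\infty L^2$ and $L^2L^2$ norms are finite, and obtain bounds independent of $T$. Since $W$ is real, $\frac d{dt}\no{z-z^0}_{L^2}^2=2\re\an{iWz^0,z-z^0}_{L^2}$. It follows that
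\begin{equation}\label{en}
\no z_{L^\infty L^2}^2\lesssim A^2+A\no{\omega z}_{L^2L^2}.
\end{equation}
Put $V^\sharp=\one_{t\ge t_0}V$ and $z^\flat=z^0+i\cI((W-V^\sharp)z)$. Then $z=z^\flat+i\cI(V^\sharp z)$. As $W-V^\sharp\in L^1L^\infty$, Proposition \ref{free} gives $\no{\omega z^\flat}_{L^2L^2}\lesssim A+\no z_{L^\infty L^2}$. We claim that
\begin{equation}\label{claim}
\no{\omega z}_{L^2L^2}\lesssim\no{\omega z^\flat}_{L^2L^2}.
\end{equation}
Together with \eqref{en}, this gives $\no z_{L^\infty L^2}+\no{\omega z}_{L^2L^2}\lesssim A$. Hence $\no{Wz}_{\cS'}\lesssim A$, and the theorem follows from Proposition \ref{free}.

Since $z=z^\flat$ for $t\le t_0$, it suffices to prove \eqref{claim} on $[t_0,T]$. There, for small $\delta_0$, the bounds on $|\dot q|$ and $\omega^{-2}V$ depend only on $U$ and $v$, and so do all constants below. By \eqref{res} and Plancherel's theorem in time, solutions of $\p_ty=i(\D-iv\cdot\nabla+U)y+f$ with zero initial datum satisfy
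\begin{equation}\label{kato}
\no{\an x^{-3/2}y}_{L^2L^2}\lesssim\no{\an x^{3/2}f}_{L^2L^2}.
\end{equation}
Let $L\ge1$. Choose cutoffs $\theta_k(t)$, $k\in\mathbb Z$, supported in $[(k-1)L,(k+1)L]$, with $\sum_k\theta_k^2=1$ and $|\theta_k'|\lesssim L^{-1}$. Let $I_k$ be the intersection of this interval with $[t_0,T]$, and let $t_k$ be its left endpoint. Set
\[
z_k=i\cI(\theta_kV^\sharp z),\qquad e_k=\theta_kz-z_k=\theta_kz^\flat+i(\theta_k\cI-\cI\theta_k)(V^\sharp z).
\]
Let $U_k(t,x)=U(x-q(t_k)-(t-t_k)v)$. Then $z_k(t_k)=0$, and on $I_k$
\[
\p_tz_k=i(\D+U_k)z_k+i(V-U_k)z_k+iVe_k.
\]
If $2L\delta_0\le1$, then on $I_k$ we have $|q(t)-q(t_k)-(t-t_k)v|\le2L\delta_0\le1$ and $|V-U_k|\lesssim L\delta_0\omega^2$. We apply \eqref{kato} in the frame moving with velocity $v$. For $L\delta_0$ small the term $(V-U_k)z_k$ is absorbed, and we get
\[
\no{\omega\theta_kz}_{L^2(I_k,L^2)}\le\no{\omega z_k}_{L^2(I_k,L^2)}+\no{\omega e_k}_{L^2(I_k,L^2)}\lesssim\no{\omega e_k}_{L^2(I_k,L^2)}.
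\]
By \eqref{decay},
\[
\no{\omega e_k(t)}_{L^2}\lesssim\no{\omega z^\flat(t)}_{L^2}+\int_{t_0}^t\min\Big(1,\frac{t-s}L\Big)\an{t-s}^{-5/4}\no{\omega z(s)}_{L^2}\,ds.
\]
The convolution kernel has $L^1$ norm $O(L^{-1/4})$, and the $I_k$ have bounded overlap. Summing the squares, we obtain on $[t_0,T]$
\[
\no{\omega z}_{L^2L^2}\lesssim\no{\omega z^\flat}_{L^2L^2}+L^{-1/4}\no{\omega z}_{L^2L^2}.
\]
Choosing first $L$ large and then $\delta_0$ small proves \eqref{claim}.
\end{proof}

\begin{remark}\label{rk:neumann}
Integrating \eqref{decay} with $q(t)=vt$ gives \eqref{res} for $U=0$, uniformly in $|v|\le\nu$. A Neumann series extends it to all $U$ with $\no{\an x^3U}_{L^\infty}$ small. Since $\no{\an x^3V_v}_{L^\infty}\lesssim\no{\an x^3\chi}_{L^\infty}$ (see the proof of Lemma \ref{field}), this justifies Remark \ref{rk:small}.
\end{remark}

\section{Proof of Theorems \ref{th1} and \ref{th2}}\label{sec:nl}

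\subsection{The field of the nucleus}

As in \cite{CdSMS}, we split the solution $W=W_q$ of the Klein-Gordon equation into a part attached to the nucleus and a radiated part. Set
\[
V(t,x)=V_{\dot q(t)}(x-q(t)),\qquad\widetilde V=-\dot q\cdot\nabla V,\qquad Z=W-V,\qquad\widetilde Z=\p_tW-\widetilde V.
\]

\begin{lemma}\label{field}
Assume \eqref{ass}, $|\dot q|\le\nu<1$ and $\ddot q\in L^1$. With constants depending only on $\nu$, $\no{\ddot q}_{L^1}$ and the quantities in \eqref{ass}, the following hold.
\begin{itemize}
\item[(i)] For $|v|,|v'|\le\nu$ and $k\le2$, $|\nabla^kV_v|\lesssim\an x^{-3}$ and $|V_v-V_{v'}|\lesssim|v-v'|\an x^{-3}$.
\item[(ii)] $Z$ is bounded in $L^1W^{2,\infty}\cap L^\infty W^{1,\infty}$, and $\widetilde Z$ in $L^1L^\infty\cap L^\infty L^\infty$. The pair $(Z,\widetilde Z)$ scatters in $H^1\times L^2$.
\item[(iii)] If $q'$ is another trajectory and $d=\sup_{[0,t]}|q-q'|$, then
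\[
\no{(W_q-W_{q'})(t)}_{L^\infty}\lesssim d,\qquad\no{\p(W_q-W_{q'})(t)}_{L^\infty}\lesssim d^{\delta/2}.
\]
\end{itemize}
\end{lemma}

\begin{proof}
We have $V_v=Y_v*\chi$ with $Y_v(x)=(1-|v|^2)^{-1/2}Y(L_vx)$, where $L_v$ dilates the direction of $v$ by $(1-|v|^2)^{-1/2}$. The kernels $Y_v$, $\nabla Y_v$ and $\nabla_vY_v$ are $O(|x|^{-2}e^{-|x|/2})$. The distribution $\nabla^2Y_v$ is the sum of a Dirac mass and a principal value kernel of size $O(|x|^{-3}e^{-|x|/2})$. Its singularity is compensated by the bound $|\chi(x-y)-\chi(x)|\lesssim|y|^\delta\an x^{-3}$ for $|y|\le1$. This proves (i).

Using $(v\cdot\nabla)^2V_v=\chi-H^2V_v$, we compute
\[
\p_tZ=\widetilde Z-\ddot q\cdot\nabla_vV_v,\qquad\p_t\widetilde Z=-H^2Z+\ddot q\cdot\nabla_v(v\cdot\nabla V_v),
\]
where the last terms are evaluated at $v=\dot q(t)$ and at the point $x-q(t)$. The symbol $(\an\xi^2-(v\cdot\xi)^2)^{-1}$ and its $v$-derivatives have order $-2$. So the initial datum of $(Z,\widetilde Z)$ belongs to $B=B^{4+\delta}_{1,\infty}\times B^{3+\delta}_{1,\infty}$, and the source belongs to $L^1B$. Now (ii) follows from Duhamel's formula, the dispersive estimate \eqref{KG} and the embedding $B\subset H^1\times L^2$.

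For (iii) we use Duhamel's formula for $W_q-W_{q'}$, the bound
\[
\no{P_\lambda(\chi(\cdot-q)-\chi(\cdot-q'))}_{L^1}\lesssim\min(1,\lambda d)\lambda^{-2-\delta},
\]
and \eqref{KG}. Derivatives of order $k=0,1$ are then bounded by $\sum_\lambda\lambda^{k-1-\delta}\log(2\lambda)\min(1,\lambda d)$.
\end{proof}

Under the assumptions of Theorem \ref{th1}, Theorem \ref{thlin} therefore applies with $v=v_\infty$, $U=V_{v}$ and $t_0$ large. We call a family of trajectories \emph{uniform} if Theorem \ref{thlin} applies to all of them with the same $v$, $U=V_v$, $\nu$ and $t_0$, and if $\no{\ddot q}_{L^1}$ is bounded on the family. All constants in the next two subsections are the same for all members of such a family.

\subsection{Estimates for the Dirac equation in this field}

For the cubic equation we use the norm
\[
\no u_\cX=\no u_\cC+\no u_\cS+\sum_\p\no{\p u}_\cS,
\]
which controls $\no u_\cA$.

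\begin{proposition}\label{stri}
Let $\p_tu=i(\D+W)u+F$ and $u(0)=u_0$. If $p>3$ and $s_p\le s\le2$, then
\begin{equation}\label{str}
\no u_{L^\infty H^s}+\no{\omega u}_{L^2H^s}+\no u_{L^{p-1}L^\infty}\lesssim\no{u_0}_{H^s}+\no F_{L^1H^s},
\end{equation}
and $u$ is continuous and scatters in $H^s$ when the right side is finite. Moreover
\begin{equation}\label{cub}
\no u_\cX\lesssim\no{u_0}_{H^1}+\no{F(0)}_{L^2}+\no F_{\cS'}+\sum_\p\no{\p F}_{\cS'}+\no{\D^{-1}F}_{L^2L^\infty}.
\end{equation}
Both estimates also hold on $[0,T]$.
\end{proposition}

\begin{proof}
By Lemma \ref{field}, multiplication by $W$, $\p W$ or $\nabla^2W$ maps $\cS$ to $\cS'$. We differentiate the equation up to twice in $x$ and apply \eqref{lin1} successively. This bounds the first two terms of \eqref{str} for $s=0,1,2$, and then for $0\le s\le2$ by interpolation. Consequently $Zu\in L^1H^s$ and $\omega^{-1}Vu\in L^2H^s$. In the same way Proposition \ref{free} gives, for every interval $I$,
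\[
\Big\|\int_Ie^{-it\D}(\omega g)(t)\,dt\Big\|_{H^s}\lesssim\no g_{L^2(I,H^s)}.
\]
Continuity and scattering follow from Duhamel's formula. As in \cite{RS}, the bound in $L^{p-1}L^\infty$ follows from the free estimate \eqref{EV} and the Christ--Kiselev lemma \cite{CK}, which applies because $p-1>2$.

We turn to \eqref{cub}. The function $\p u\in C^0H^{-1}$ solves the same equation with source $\p F+i(\p W)u$, and $\p_tu(0)=i(\D+w_0)u_0+F(0)$. Since $W\in L^\infty W^{1,\infty}$, solutions are unique in $L^\infty_{loc}H^{-1}$, so \eqref{lin1} applies to $\p u$. It bounds $\no u_\cS$, $\no{\p u}_\cS$ and $\no{\D^{-1}\p_tu}_\cC$. Finally
\[
u=\D^{-1}(-i\p_tu-Wu+iF).
\]
The kernel of $\D^{-1}$ is $O(r^{-2}e^{-r/2})$, so it belongs to $L^{6/5}$. Hence
\[
\no{\D^{-1}(Wu)}_{L^2L^\infty}\lesssim\no{Wu}_{L^2L^6}\lesssim\no{\omega u}_{L^2H^1}+\no Z_{L^2L^\infty}\no u_{L^\infty H^1},
\]
and the right side has already been bounded.
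\end{proof}

\subsection{Proof of Theorem \ref{th1}}

Let $\Psi(u)$ be the solution of the linear equation with datum $u_0$ and source $F=i\NL(u)$. The assertion on $W$ in (a) is contained in Lemma \ref{field}(ii).

\smallskip
\textbf{The case $p>3$.} Note that $1<s_p<\min(2,\frac{p-1}2)$. By \eqref{str} and \eqref{moser}, for $C$ large and $\eps$ small $\Psi$ preserves the set
\[
\big\{u:\ \no u_{L^\infty H^{s_p}}+\no u_{L^{p-1}L^\infty}\le C\no{u_0}_{H^{s_p}}\big\}.
\]
In case (b) it also preserves the additional condition $\no u_{L^\infty H^s}\le C\no{u_0}_{H^s}$. These sets are complete for the $L^\infty L^2$ distance, and
\begin{equation}\label{diffp}
\no{\NL(u)-\NL(u')}_{L^2}\lesssim\big(\no u_{L^\infty}^{p-1}+\no{u'}_{L^\infty}^{p-1}\big)\no{u-u'}_{L^2}.
\end{equation}
So $\Psi$ is a contraction. Its fixed point is continuous and scatters by Proposition \ref{stri}. Uniqueness in $X_T$ follows from \eqref{diffp} and Gronwall's lemma.

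\smallskip
\textbf{The case $p=3$.} Write $\rho=\an{u,\beta u}$, so that $\NL(u)=|\rho|\beta u$. Let $\rho'$ correspond to $u'$, and let $z=u-u'$. Lemma \ref{alg} gives
\[
|\rho|\le[u,u],\qquad\big|\p|\rho|\big|\le2[u,\p u],\qquad|\rho-\rho'|\le[u+u',z],
\]
and also $[u,u][c,b]\le2[u,c][u,b]$. Hence, almost everywhere and for all $b\in\C^4$,
\begin{equation}\label{point}
\begin{gathered}
|\an{\NL(u),b}|\le[u,u][u,b],\qquad|\an{\p\NL(u),b}|\le4[u,\p u][u,b],\\
|\an{\NL(u)-\NL(u'),b}|\le[u+u',z][u,b]+2[u',z][u',b].
\end{gathered}
\end{equation}
By \eqref{atom},
\begin{equation}\label{diff3}
\begin{gathered}
\no{\NL(u)}_{\cS'}+\no{\p\NL(u)}_{\cS'}\lesssim\no u_\cX^3,\\
\no{\NL(u)-\NL(u')}_{\cS'}\lesssim(\no u_\cA+\no{u'}_\cA)^2\no{u-u'}_\cS.
\end{gathered}
\end{equation}
The kernel of $\D^{-1}$ is $O(r^{-2})$, so the Cauchy--Schwarz and Hardy inequalities give
\begin{equation}\label{hardy2}
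\no{\D^{-1}(fa)}_{L^\infty}\lesssim\no{\nabla f}_{L^2}\no{\nabla a}_{L^2}.
\end{equation}
With $f=|\rho|$ and $a=\beta u$ we get $\no{\D^{-1}\NL(u)}_{L^2L^\infty}\lesssim\no u_\cX^3$. Also $\no{\NL(u_0)}_{L^2}\lesssim\no{u_0}_{H^1}^3$, and $\p\NL(u)\in L^\infty L^{6/5}$. By \eqref{cub}, $\Psi$ therefore preserves
\[
\big\{u:\ u(0)=u_0,\ \no u_\cX\le C\no{u_0}_{H^1}\big\}.
\]
This set contains $\Psi(0)$, and by lower semicontinuity it is complete for the $\cS$ distance. By \eqref{lin1} and \eqref{diff3}, $\Psi$ is a contraction for this distance.

Let $u$ be the fixed point, and let $F$ be $Wu+\NL(u)$ or one of its spatial derivatives. By Proposition \ref{free},
\[
\Big\|\int_Ie^{-it\D}F\,dt\Big\|_{L^2}\lesssim\no{\one_IF}_{\cS'}.
\]
By \eqref{point}, the right side is controlled by the $L^2(I,L^2)$ norms of $\omega u$, $\omega\nabla u$, $[u,u]$ and $[u,\nabla u]$, and by $\no Z_{L^1(I,W^{1,\infty})}$. It tends to zero as $|I|\to0$ or $\inf I\to\infty$. Thus $u$ is continuous and scatters in $H^1$.

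For uniqueness, let $u,u'\in X_T$ be solutions of any size with the same datum. By \eqref{current} and \eqref{point}, their difference satisfies
\[
\p_t|z|^2+\operatorname{div}j(z)\le C_0\big([u,z]^2+[u',z]^2\big).
\]
Let $\Phi$ be the sum of the functions given by Lemma \ref{flux}(i) for $u$ and $u'$, and put $J=(|u|^2+|u'|^2,j(u)+j(u'))$. Multiplying by $e^{-C_0\Phi_\kappa}$ and integrating, we get for $t\le T$
\[
\int e^{-C_0\Phi_\kappa}|z(t)|^2dx\lesssim\int_0^T\!\!\int|J-\eta_\kappa*J|\,|z|^2.
\]
The right side tends to zero with $\kappa$, because $J$ and $|z|^2$ belong to $L^2_TL^2$. As $\Phi$ is bounded, $z=0$.

\smallskip
It remains to prove continuous dependence. We include the dependence on $q$, which is needed for Theorem \ref{th2}.

\begin{proposition}\label{dep}
Consider a uniform family of trajectories and data with $\no{u_0}_{H^{s_p}}\le\eps$, where $\eps$ is small. Let $T<\infty$.
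\begin{itemize}
\item[(i)] If $u,u'$ correspond to $(u_0,q)$ and $(u_0',q')$, then
\begin{multline*}
\no{u-u'}_{L^\infty_TL^2}+\sup_{R\le1}R^{-1/2}\no{\one_{|x-q|<R}(u-u')}_{L^2_TL^2}\\
\lesssim\an T^{3/2}\big(\no{u_0-u_0'}_{L^2}+\no{q-q'}_{L^\infty_T}\big).
\end{multline*}
\item[(ii)] If $u_{0,n}\to u_0$ in $H^{s_p}$ and $q_n\to q$ uniformly on $[0,T]$, then $u_n\to u$ in $C^0_TH^{s_p}$.
\end{itemize}
\end{proposition}

\begin{proof}
The difference $z=u-u'$ solves the linear equation with potential $W_q$ and source
\begin{equation}\label{src}
i(W_q-W_{q'})u'+i(\NL(u)-\NL(u')).
\end{equation}
By Lemma \ref{field}(iii) the first term has norm $O(T\no{q-q'}_{L^\infty_T})$ in $L^1_TL^2$. By \eqref{diffp} or \eqref{diff3} the second has norm $O(\eps^{p-1}\no z_{\cS_T})$ in $\cS'_T$. We absorb it in \eqref{lin1}, and then apply \eqref{lin2}. This proves (i).

For (ii) with $p>3$ we regularize the data, in the manner of Bona and Smith. Fix $s>s_p$ as in (b). Let $u^\lambda$ be the solution with the same trajectory as $u$, and with datum $u_0$ truncated to frequencies $|\xi|\le\lambda$. By (i) and (b),
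\begin{align*}
\lambda^{s_p}\no{P_\lambda u}_{L^\infty_TL^2}&\lesssim\lambda^{s_p}\no{u-u^\lambda}_{L^\infty_TL^2}+\lambda^{s_p-s}\no{u^\lambda}_{L^\infty_TH^s}\\
&\lesssim_T\sum_\mu\min\Big(\Big(\frac\lambda\mu\Big)^{s_p},\Big(\frac\mu\lambda\Big)^{s-s_p}\Big)\mu^{s_p}\no{P_\mu u_0}_{L^2}.
\end{align*}
The same holds for $u_n$. The data form a compact set of $H^{s_p}$, so by Young's inequality the high frequency tails of the $u_n$ are uniformly small in $L^\infty_TH^{s_p}$. The low frequencies converge by (i).

Let now $p=3$, $z_n=u_n-u$ and $f_n=|\rho_n|-|\rho|$. We apply \eqref{cub} to $z_n$ on $[0,T]$. The data terms tend to zero, and so does the contribution of the first term of \eqref{src}, by Lemma \ref{field}(iii). Next,
\[
\NL(u_n)-\NL(u)=f_n\beta u_n+|\rho|\beta z_n,\qquad\p f_n=\sgn(\rho_n)\,\p(\rho_n-\rho)+(\sgn\rho_n-\sgn\rho)\,\p\rho.
\]
The last term tends to zero in $L^2_TL^2$ by dominated convergence: indeed $\rho_n\to\rho$ in measure by (i), and $\p\rho=0$ almost everywhere on $\{\rho=0\}$. Since
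\[
|\p(\rho_n-\rho)|\le[z_n,\p(u_n+u)]+[u_n+u,\p z_n],
\]
we obtain $\no{\p f_n}_{L^2_TL^2}\lesssim\eps\no{z_n}_{\cX_T}+o(1)$. By \eqref{atom} and \eqref{hardy2}, this controls $(\p f_n)\beta u_n$ in $\cS'_T$ and $\D^{-1}(f_n\beta u_n)$ in $L^2_TL^\infty$. Lemma \ref{alg} gives
\begin{align*}
|\an{f_n\beta\p u_n,b}|&\le[u_n+u,\p u_n][z_n,b]+[z_n,\p u_n][u_n+u,b],\\
|\an{\p(|\rho|\beta z_n),b}|&\le2[u,\p u][z_n,b]+2[u,\p z_n][u,b].
\end{align*}
With \eqref{atom}, \eqref{diff3} and \eqref{hardy2}, all remaining terms are $O(\eps^2\no{z_n}_{\cX_T})$. So $\no{z_n}_{\cX_T}\lesssim\eps^2\no{z_n}_{\cX_T}+o(1)$, which proves (ii).
\end{proof}

This completes the proof of Theorem \ref{th1}.

\subsection{Proof of Theorem \ref{th2}}

Let
\[
\cQ=\big\{q:\ q(0)=0,\ \dot q(0)=v_0,\ \no{\ddot q}_{L^1}+\no{\ddot q}_{L^\infty}\le\delta_1\big\}.
\]
By Lemma \ref{field}, for small $\delta_1$ this is a uniform family, with $v=v_0$, $t_0=0$ and $\nu=\frac{1+|v_0|}2$. For $q\in\cQ$ let $u_q$ be the solution constructed in the previous subsection. By uniqueness, its restriction to $[0,T]$ depends only on that of $q$. Hardy's inequality gives
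\[
\int\frac{|u|^2}{|x-q|^2}\,dx\lesssim\no{\omega u}_{H^1}^2+\no{\an{x-q}^{-1}u}_{L^2}^2.
\]
By \eqref{lin1} and the bounds obtained in the construction of $u_q$,
\begin{equation}\label{Fbound}
\Big\|\int\frac{|u_q|^2}{|x-q|^2}\,dx\Big\|_{L^1_t\cap L^\infty_t}\lesssim\no{u_0}^2_{H^{s_p}}.
\end{equation}
We choose $\eps$ so small that
\begin{equation}\label{half}
M^{-1}\big(\no{\cF[u_q,q]}_{L^1}+\no{\cF[u_q,q]}_{L^\infty}\big)\le\delta_1/2\qquad\text{for all }q\in\cQ.
\end{equation}

\begin{lemma}\label{loglip}
Let $u,u'$ correspond to $(u_0,q)$ and $(u_0',q')$, with $q,q'\in\cQ$. For $t\le T$ set $d=d(t)=\no{u_0-u_0'}_{L^2}+\sup_{[0,t]}|q-q'|$. Then
\[
\int_0^t\big|\cF[u,q]-\cF[u',q']\big|\,dt'\lesssim_Td\log(e+1/d).
\]
\end{lemma}

\begin{proof}
We may assume $d>0$. For every curve $c$ with $|\dot c|\le\nu$ and every $R>0$,
\begin{equation}\label{tube}
\int_0^T\!\!\int_{|x-c(t')|<R}\big(|u|^2+|u'|^2\big)\,dx\,dt'\lesssim_TR^3.
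\end{equation}
For $p>3$ this follows from the bound in $L^{p-1}L^\infty$. For $p=3$ it follows from the bound in $\cC$, because $\Gamma(\dot c)^2\ge1-\nu$.

Let $r_0=\min(d,1)$. Split $x/|x|^3=E_0+E_1$ by a smooth cutoff at scale $r_0$, with $E_0$ supported in $|x|\le r_0$ and $E_1$ in $|x|\ge r_0/2$. Below, integrals are over $[0,t]\times\R^3$ and sums are over dyadic $R$. By \eqref{tube}, the contribution of $E_0$ to either force is $\lesssim_T\sum_{R\lesssim r_0}R^{-2}R^3\lesssim d$. By \eqref{tube} and Proposition \ref{dep}(i),
\[
\iint|E_1(x-q)|\,|u-u'|\,(|u|+|u'|)\lesssim_Td+\sum_{r_0\lesssim R\le1}R^{-2}\cdot R^{1/2}d\cdot R^{3/2}.
\]
Finally we apply \eqref{tube} to the curves $q_\theta=\theta q+(1-\theta)q'$ and get
\begin{align*}
\iint|E_1(x-q)-E_1(x-q')|\,|u'|^2&\le d\int_0^1\!\!\iint|\nabla E_1(x-q_\theta)|\,|u'|^2\,d\theta\\
&\lesssim_Td+d\sum_{r_0\lesssim R\le1}R^{-3}R^3.
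\end{align*}
Each of the last two sums has $O(\log(e+1/d))$ terms.
\end{proof}

\emph{Existence on $[0,T]$.} The set $\cQ_T$ of those $q\in\cQ$ with $\ddot q=0$ for $t>T$ is convex and compact in $C^1([0,T])$. To $q\in\cQ_T$ we associate the trajectory with the same initial conditions and with acceleration $M^{-1}\one_{[0,T]}\cF[u_q,q]$. This map sends $\cQ_T$ to itself by \eqref{half}, and it is continuous by Lemma \ref{loglip}. Schauder's theorem gives a fixed point, that is, a solution of \eqref{sys}--\eqref{newton} on $[0,T]$. By Hardy's inequality the force is a continuous function of $(u(t),q(t))\in H^1\times\R^3$, so $q\in C^2([0,T])$.

\emph{Uniqueness and continuous dependence.} Let $(u,q)\in X_T\times C^2([0,T])$ be any solution. Consider the continuous function $n(t)=\no{\ddot q}_{L^1(0,t)}+\max_{[0,t]}|\ddot q|$, which satisfies $n(0)\le\delta_1/2$. As long as $n(t)\le\delta_1$, the trajectory agrees on $[0,t]$ with an element of $\cQ$. Then $u=u_q$ on $[0,t]$ by uniqueness for a prescribed trajectory, and $n(t)\le\delta_1/2$ by \eqref{half}. Hence this holds up to time $T$. For two solutions, Lemma \ref{loglip} and \eqref{newton} now give
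\[
d(t)\le d(0)+C_{T,M}\int_0^td(t')\log\big(e+1/d(t')\big)\,dt'.
\]
By Osgood's lemma, $d\equiv0$ if $d(0)=0$, and $d(T)\to0$ as $d(0)\to0$. This gives uniqueness. With Proposition \ref{dep}(ii) it also gives the continuous dependence of $u$, and then that of $q$ in $C^2([0,T])$ by \eqref{newton}.

\emph{Global behavior.} By uniqueness, the solutions on the intervals $[0,T]$ define a global solution with $q\in\cQ$ and $u=u_q$. Estimate \eqref{force} follows from \eqref{Fbound}, and $|v_\infty|\le\nu<1$. Conclusions (a) and (b) were proved above for every member of a uniform family. \qed

\subsection{Proof of Proposition \ref{counter}}

We use the standard bifurcation from a simple eigenvalue. Let $\mathcal H$ be the real Hilbert space of $L^2$ spinors of the form
\[
\Big(g(r)e_1,\ if(r)\,\frac{\sigma\cdot x}r\,e_1\Big),\qquad e_1=(1,0)^T,\quad f,g\text{ real}.
\]
This form is preserved by $\D$, $\D^{-1}$, $\NL$ and real radial multipliers, and $\D$ acts by $(g,f)\mapsto(g+f'+2f/r,-g'-f)$.

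Take a real radial function $0\ne\theta\in C_c^\infty$. The operator $\theta\D^{-1}\theta=\theta\D H^{-2}\theta$ is compact and symmetric on $\mathcal H$. It is not zero, as one sees by testing it on spinors with $f=0$. So it has an eigenvalue $\kappa\ne0$ with an eigenvector $\varphi$. With $U=-\theta^2/\kappa$, the spinor $\psi_0=\D^{-1}(\theta\varphi)\neq0$ solves $(\D+U)\psi_0=0$; we normalize it in $L^2$. Outside the support of $U$, the square integrable solutions of the radial system are the multiples of $g=e^{-r}/r$, $f=-g'$. Hence the kernel of $\D+U$ in $\mathcal H$ is one dimensional, and by the Fredholm alternative $\D+U$ is invertible on $\mathcal H\cap\psi_0^\perp$. The inverse preserves $L^2\cap L^\infty$, because it takes values in $H^1\subset L^6$ and $\D^{-1}$ maps $L^6$ to $L^\infty$.

For $\psi=a(\psi_0+h)$ with $a>0$ and $h\perp\psi_0$, the equation $(\D+U)\psi+\NL(\psi)=\lambda\psi$ becomes
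\[
\lambda=a^{p-1}\an{\NL(\psi_0+h),\psi_0}_{L^2},\qquad h=(\D+U)^{-1}\big(\lambda(\psi_0+h)-a^{p-1}\NL(\psi_0+h)\big).
\]
For small $a$ this is solved by contraction in the unit ball of $\mathcal H\cap\psi_0^\perp\cap L^\infty$. Using the equation twice gives $\no\psi_{H^2}=O(a)$. Set $\chi=(1-\Delta)U$ and $w_0=U$. Since $|\psi|^2$ is radial, it exerts no force at the origin. Therefore $u=e^{i\lambda t}\psi$, $W=U$, $q=0$ solves \eqref{sys}--\eqref{newton}. It does not scatter, because free solutions tend weakly to zero. \qed

\appendix
\section{Standard inequalities}

\emph{The abstract endpoint estimate} \cite[Theorem 10.1]{KT}. Let $(B_0,B_1)$ be a couple of Banach spaces. Let $\mathcal U(t):L^2\to B_0^*$ be uniformly bounded, with $\no{\mathcal U(t)\mathcal U(t')^*}_{B_1\to B_1^*}\lesssim|t-t'|^{-3/2}$. Then, with $B=(B_0,B_1)_{2/3,2}$,
\begin{equation}\label{KT}
\Big\|\int_{t'<t}\mathcal U(t)\mathcal U(t')^*F(t')\,dt'\Big\|_{L^2B^*}\lesssim\no F_{L^2B}.
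\end{equation}

\emph{Dispersion for the Klein-Gordon equation} (see \cite{GV,MNO}). For dyadic $\lambda\ge1$,
\begin{equation}\label{KG}
\no{e^{itH}P_\lambda}_{L^1\to L^\infty}\lesssim\lambda^3\an{\lambda t}^{-1}\an{t/\lambda}^{-1/2}.
\end{equation}
The right side is at most $\lambda^3$, and its integral in $t$ is $O(\lambda^2\log(2\lambda))$.

\emph{The free Strichartz estimate} \cite[Theorem 1.5]{EV}. For $p>3$,
\begin{equation}\label{EV}
\no{e^{it\D}f}_{L^{p-1}L^\infty}\lesssim\no f_{H^{s_p}}.
\end{equation}

\emph{The composition estimate.} Let $p>3$ and $1<s\le2$, with $s<\frac{p-1}2$ if $p<5$. Then
\begin{equation}\label{moser}
\no{\NL(u)}_{H^s}\lesssim\no u_{L^\infty}^{p-1}\no u_{H^s}.
\end{equation}
We recall the proof. By homogeneity we may take $\no u_{L^\infty}=1$. On the unit ball $\NL$ is of class $C^{1,\mu-1}$, where $\mu=\min(2,\frac{p-1}2)$. If $s=2$, use $|\nabla^2\NL(u)|\lesssim|\nabla^2u|+|\nabla u|^2$ and $\no{\nabla u}_{L^4}^2\lesssim\no u_{H^2}$. Otherwise $s<\mu$, and the finite differences satisfy
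\[
\no{\Delta_h^2\NL(u)}_{L^2}\lesssim\no{\Delta_h^2u}_{L^2}+\no{\Delta_hu}_{L^{2\mu}}^\mu.
\]
Hence $\no{\NL(u)}_{\dot H^s}\lesssim\no u_{\dot H^s}+\no u^\mu_{\dot B^{s/\mu}_{2\mu,2\mu}}$. The last term is $O(\no u_{\dot H^s})$, because each dyadic piece satisfies $\no{u_\lambda}_{L^{2\mu}}^{2\mu}\lesssim\no{u_\lambda}_{L^2}^2$.

\begin{thebibliography}{99}

\bibitem{Al} S. Alinhac. The null condition for quasilinear wave equations in two space dimensions I. \emph{Invent. Math.}, 145:597--618, 2001.

\bibitem{BH} I. Bejenaru and S. Herr. The cubic Dirac equation: small initial data in $H^1(\R^3)$. \emph{Comm. Math. Phys.}, 335:43--82, 2015.

\bibitem{BL} J. Bergh and J. L\"ofstr\"om. \emph{Interpolation spaces. An introduction}. Springer, 1976.

\bibitem{BC} N. Bournaveas and T. Candy. Global well-posedness for the massless cubic Dirac equation. \emph{Int. Math. Res. Not.}, (22):6735--6828, 2016.

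\bibitem{CD} F. Cacciafesta and P. D'Ancona. Endpoint estimates and global existence for the nonlinear Dirac equation with potential. \emph{J. Differential Equations}, 254:2233--2260, 2013.

\bibitem{CdSMS} F. Cacciafesta, A.-S. de Suzzoni, L. Meng, and J. Sok. Large time well posedness for a Dirac--Klein-Gordon system. arXiv:2110.08624, 2021; \emph{Nonlinear Anal.}, 239:113420, 2024.

\bibitem{CdSN} F. Cacciafesta, A.-S. de Suzzoni, and D. Noja. A Dirac field interacting with point nuclear dynamics. \emph{Math. Ann.}, 376:1261--1301, 2020.

\bibitem{CLB} E. Canc\`es and C. Le Bris. On the time-dependent Hartree-Fock equations coupled with a classical nuclear dynamics. \emph{Math. Models Methods Appl. Sci.}, 9:963--990, 1999.

\bibitem{Chen} G. Chen. Wave equations with moving potentials. arXiv:1610.09586.

\bibitem{CJ} G. Chen and J. Jendrej. Strichartz estimates for Klein-Gordon equations with moving potentials. arXiv:2210.03462.

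\bibitem{Cho} Y. Cho. Scattering for cubic and Yukawa--Hartree Dirac equations with polynomially decaying spacetime metrics. arXiv:2611.17593.

\bibitem{CK} M. Christ and A. Kiselev. Maximal functions associated to filtrations. \emph{J. Funct. Anal.}, 179:409--425, 2001.

\bibitem{DO} P. D'Ancona and M. Okamoto. On the cubic Dirac equation with potential and the Lochak--Majorana condition. arXiv:1706.06479.

\bibitem{EGG} M. B. Erdo\u{g}an, M. Goldberg, and W. R. Green. Limiting absorption principle and Strichartz estimates for Dirac operators in two and higher dimensions. arXiv:1706.05257.

\bibitem{EV} M. Escobedo and L. Vega. A semilinear Dirac equation in $H^s(\R^3)$ for $s>1$. \emph{SIAM J. Math. Anal.}, 28:338--362, 1997.

\bibitem{GV} J. Ginibre and G. Velo. Time decay of finite energy solutions of the nonlinear Klein-Gordon and Schr\"odinger equations. \emph{Ann. Inst. H. Poincar\'e Phys. Th\'eor.}, 43:399--442, 1985.

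\bibitem{KT} M. Keel and T. Tao. Endpoint Strichartz estimates. \emph{Amer. J. Math.}, 120:955--980, 1998.

\bibitem{KM} S. Klainerman and M. Machedon. Space-time estimates for null forms and the local existence theorem. \emph{Comm. Pure Appl. Math.}, 46:1221--1268, 1993.

\bibitem{KKS} A. Komech, E. Kopylova, and H. Spohn. Scattering of solitons for Dirac equation coupled to a particle. arXiv:1012.3109.

\bibitem{MNO} S. Machihara, K. Nakanishi, and T. Ozawa. Small global solutions and the nonrelativistic limit for the nonlinear Dirac equation. \emph{Rev. Mat. Iberoamericana}, 19:179--194, 2003.

\bibitem{RS} I. Rodnianski and W. Schlag. Time decay for solutions of Schr\"odinger equations with rough and time-dependent potentials. \emph{Invent. Math.}, 155:451--513, 2004.

\end{thebibliography}

\end{document}
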